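# A BERGER–SHAW INEQUALITY AND DIXMIER TRACES ON WEIGHTED FOCK AND BERGMAN SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We bound the Riesz means of a Hankel operator with anti-holomorphic symbol by a curvature integral, with the best constant, for every pseudoconvex domain in $\mathbf C^n$ and every plurisubharmonic weight of class $C^2$. This extends the Berger–Shaw inequality for such operators to several variables and to higher Schatten classes. A companion lower bound holds for all bounded Hilbert space operators. Dixmier trace formulas for Fock spaces with degenerate or irregular weights follow.

## 1. INTRODUCTION

Let $\Omega\subset\mathbf C^n$ be a pseudoconvex domain, $\phi$ a plurisubharmonic function on it, and $A^2_\phi$ the space of holomorphic functions in $L^2(\Omega,e^{-\phi}dz)$. The choice $\Omega=\mathbf C^n$, $\phi=\gamma|z|^2$ gives the Fock space. Denote by $P$ the orthogonal projection onto $A^2_\phi$ and by $K_a=K(\cdot,a)$ the reproducing kernel. If $f$ is holomorphic and all the $fK_a$ are square-integrable, the Hankel operator
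$$H_{\bar f}u=(I-P)(\bar fu)$$
is defined on the span of the $K_a$. We put
$$D_f:=H_{\bar f}^*H_{\bar f},\qquad \mathcal R_f(s):=\operatorname{tr}(D_f-s)_+,$$
with $\mathcal R_f\equiv+\infty$ if $H_{\bar f}$ is undefined or unbounded. For bounded $f$, the operator $D_f$ is the self-commutator $[T_f^*,T_f]$ of multiplication by $f$.

In one variable there is a bound which does not involve the weight:
$$\operatorname{tr}D_f\le\frac1\pi\int_\Omega|f'|^2\,dz. \tag{1}$$
This is the form taken here by the theorem of Berger and Shaw [4]. Arazy, Fisher, Janson and Peetre [1] proved equality for a wide class of weights.

For $n>1$, a nonzero $D_f$ on the ball is never trace class, and the Dixmier trace has been used instead. Engliš, Guo and Zhang [15] showed that, for the standard weights and $f$ smooth up to the boundary,
$$\operatorname{tr}_\omega D_f^n=\frac1{n!}\int_{\mathbf S^{2n-1}}\Big(|\partial f|^2-\Big|\sum_jz_j\partial_jf\Big|^2\Big)^n d\sigma. \tag{2}$$
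Formulas of this kind were found for strictly pseudoconvex domains in [16], and for Fock spaces by Bommier-Hato, Engliš and Youssfi [7], [8]. Unlike (1), they are asymptotic and depend on a symbol calculus.

Schatten class criteria and singular value estimates are known for further weights, under doubling, radiality or similar hypotheses [10], [26], [9], [17], [23]. The several-variable Berger–Shaw theorems known to us concern modules of Krull dimension one [14], or an antisymmetrized product under additional assumptions [24].

Our purpose is to prove an inequality as universal as (1) which is still exact at the level of (2). Let $\phi\in C^2$, with Levi form $L(\xi)=\sum\partial_j\bar\partial_k\phi\,\xi_j\bar\xi_k$, and let $f$ be nonconstant. Put
$$c(z):=\inf\Big\{L_z(\xi):\ \sum_j\partial_jf(z)\xi_j=1\Big\},$$
and $c:=0$ at the critical points of $f$. The fibres $Y_t=\{f=t,\ \partial f\ne0\}$ carry the measures $d\nu_t=e^{-\phi}|\partial f|^{-2}dS$, where $dS$ is surface measure, and $e^{-\phi}dz=d\nu_t\,dt$.

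Let $A_t$ be the Bergman space of $(Y_t,\nu_t)$, with kernel $K^{(t)}$. Let $\Theta_t$ be the Toeplitz operator with symbol $c$ on $A_t$. It is defined by the closed form $\int c|v|^2d\nu_t$, and is taken to be $+\infty$ on the orthogonal complement of the form domain.

**Theorem 1.** *For every $s>0$,*
$$\mathcal R_f(s)\le\frac1\pi\int_{\mathbf C}\operatorname{tr}(1-s\Theta_t)_+\,dt\le\frac1\pi\int_\Omega(1-sc(z))_+\,K^{(f(z))}(z,z)\,e^{-\phi(z)}dz. \tag{3}$$

In particular $\operatorname{tr}D_f^q\le\frac1\pi\int\operatorname{tr}\Theta_t^{1-q}dt$ for all $q>1$. For a coordinate function on the weighted ball, the resulting bound for the Dixmier trace coincides with (2).

The companion lower bound needs no function theory. For an operator $T$ on a Hilbert space, let $\Lambda(T)$ be the set of $t\in\mathbf C$ for which $T-t$ is bounded below. For such $t$, let $\Gamma_t$ be the compression of $((T-t)^*(T-t))^{-1}$ to $\ker(T-t)^*$. Up to sign, this is the Cowen–Douglas curvature [11].

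**Theorem 2.** *For every bounded operator $T$ and every $s>0$,*
$$\operatorname{tr}([T^*,T]-s)_+\ge\frac1\pi\int_{\Lambda(T)}\operatorname{tr}(1-s\Gamma_t)_+\,dt.$$

For $n=1$ the two theorems give, for an arbitrary subharmonic $\phi$ with $A^2_\phi\neq\{0\}$,
$$\frac1\pi\int_\Omega(1-s\beta)_+\,dz\le\operatorname{tr}(H_{\bar z}^*H_{\bar z}-s)_+\le\frac1\pi\int_\Omega(1-sb)_+\,dz. \tag{4}$$
Here $\beta=\partial\bar\partial\log K(z,z)$, and $b$ is the density of the absolutely continuous part of $\partial\bar\partial\phi$. The upper bound is an equality for an infinite-dimensional family of Fock spaces (Corollary 10).

As an application we compute Dixmier traces for weights whose Levi form may degenerate. Write $L'$ for the matrix $L$ with its first row and column removed.

**Theorem 3.** *Let $\phi\in C^2(\mathbf C^n)$ be plurisubharmonic, with $\phi(rz)=r^\rho\phi(z)$ for $r>0$, where $\rho>2$. Assume that $\det L>0$ almost everywhere and $\det L'>0$ on $\mathbf S^{2n-1}$. Put $q=n\rho/(\rho-2)$ and*
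$$I=\frac2{\rho\,n!}\int_{\mathbf S^{2n-1}}\frac{(\det L')^q}{(\det L)^{q-1}}\,d\sigma.$$
*Then $D_{z_1}^q$ belongs to the Dixmier class if and only if $I<\infty$. In that case the eigenvalues of $D_{z_1}$ satisfy $j\lambda_j^q\to I$, so that $\operatorname{tr}_\omega D_{z_1}^q=I$ for every $\omega$.*

For $n=1$ no smoothness is needed (Theorem 14).

To prove Theorem 1 we add $\gamma|f|^2$ to the weight. The operator $(1+s\gamma)D_f-s$ then satisfies a linear equation of Lindblad type [21] in $\gamma$. This carries the problem to $\gamma=+\infty$, where Hörmander's estimate suffices.

The overall strategy has antecedents. Monotonicity in a semiclassical parameter was used for Lieb–Thirring inequalities by Stubbe [27], and reduction to an operator-valued problem in one variable by Laptev and Weidl [19]. The operator $\Theta_t$ occurs in Berndtsson's curvature formula [6], and curvature is recovered from $L^2$ estimates with concentrating weights in [13]. The two-sided bound (4) is modelled on the Berezin–Lieb inequalities [3], [20].

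Section 2 collects facts on Bergman spaces, and Section 3 describes the deformation. Theorems 1 and 2 are proved in Sections 4 and 5. Section 6 treats operator ideals, Section 7 contains the proof of Theorem 3, and Section 8 has some final comments. Throughout, $dz$ and $dt$ are Lebesgue measures, $d\sigma$ is normalized surface measure, $|\partial f|^2=\sum|\partial_jf|^2$, $\{A,B\}=AB+BA$, and a dot means $d/d\gamma$. The integrals in (3) may be read as lower integrals, so their measurability need not be discussed.

## 2. WEIGHTED BERGMAN SPACES

We use Hörmander's theorem [18], [12] in the following form. Let $\psi\in C^2$ be plurisubharmonic on a pseudoconvex open set, with Levi form $L^\psi$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $|\sum\bar\alpha_j\xi_j|^2\le hL^\psi(\xi)$ for all $\xi$, where $h\geq 0$ and $\int he^{-\psi}<\infty$. Then $\bar\partial w=\alpha$ has a solution with
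$$\int|w|^2e^{-\psi}\le\int he^{-\psi}. \tag{5}$$
The case of a degenerate Levi form follows by adding $\epsilon|z|^2$ to $\psi$ and taking a weak limit.

When $H_{\bar f}$ is defined, the identity $\langle u,\bar fK_a\rangle=f(a)u(a)$ holds on the span of the kernels, hence on $A^2_\phi$. Therefore
$$H_{\bar f}K_a=(\bar f-\overline{f(a)})K_a. \tag{6}$$

**Lemma 4.** *Let open sets $\Omega_i$ increase to $\Omega$, and let plurisubharmonic functions $\phi_i$ on $\Omega_i$ decrease to $\phi\not\equiv-\infty$. If $\mathcal R_f(s)\le C<\infty$ for every $(\Omega_i,\phi_i)$, then the same holds for $(\Omega,\phi)$.*

*Proof.* The numbers $K^i(a,a)=\|K^i_a\|^2$ decrease and are at least $K(a,a)$. The $K_a^i$ thus form a normal family. By Fatou's lemma, any limit $g$ satisfies $\|g\|^2\le g(a)$, so
$$\|g-K_a\|^2\le K(a,a)-g(a)\le0.$$
Hence $K^i_a\to K_a$ locally uniformly.

The Hankel operators $H_i$ of the approximating spaces satisfy $\|H_i\|^2\le s+C$. By (6) and Fatou's lemma, $fK_a\in L^2$.

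Let $u_1,\dots,u_N$ be orthonormal finite combinations of kernels, and let $u_j^i$ be the same combinations of the $K^i_a$. Their Gram matrices $G_i$ tend to the identity. Using (6) and Fatou's lemma again,
$$\sum_j(\|H_{\bar f}u_j\|^2-s)\le\liminf_i\sum_j(\|H_iu_j^i\|^2-s\|u_j^i\|^2)\le\liminf_iC\|G_i\|=C.$$
Since the span of the kernels is dense, the lemma follows. □

Write $A^\gamma$ for the Bergman space with weight $\phi+\gamma|f|^2$, where $\phi\in C^2$.

**Lemma 5.** *Fix $t\in\mathbf C$. The functions*
$$v=(\pi/\gamma)^{1/2}e^{-\gamma|t|^2/2}\,u|_{Y_t},\qquad \gamma\ge1,\quad\|u\|_{A^\gamma}\le1,$$
*are locally uniformly bounded on $Y_t$. Every locally uniform limit of such functions with $\gamma\to\infty$ lies in the closed unit ball of $A_t$.*

*Proof.* The function $w=(\pi/\gamma)^{1/2}u\,e^{-\gamma\bar tf+\gamma|t|^2/2}$ extends $v$, and
$$\frac\gamma\pi|w|^2e^{-\gamma|f-t|^2}=|u|^2e^{-\gamma|f|^2}.$$
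Near a point of $Y_t$ choose holomorphic coordinates $(\zeta,y)$ with $\zeta=f-t$. Then $e^{-\phi}dz=J\,d\zeta\,dy$ and $d\nu_t=J(0,y)\,dy$, with $J$ positive and continuous. Subharmonicity in $\zeta$ gives, for small $\delta$,
$$(1-e^{-\gamma\delta^2})|v(y)|^2\le\frac\gamma\pi\int_{|\zeta|<\delta}|w(\zeta,y)|^2e^{-\gamma|\zeta|^2}d\zeta.$$
So for continuous $\chi\ge0$ with compact support in the chart,
$$(1-e^{-\gamma\delta^2})\int|v(y)|^2\min_{|\zeta|\le\delta}(\chi J)(\zeta,y)\,dy\le\int_\Omega\chi|u|^2e^{-\phi-\gamma|f|^2}dz.$$
This proves the local bounds.

For a limit $v_\infty$, let $\gamma\to\infty$ and then $\delta\to0$. We find that $\int\chi|v_\infty|^2d\nu_t$ is at most the lower limit of the right-hand side. Summing over a partition of unity gives $\|v_\infty\|_{A_t}\le1$. □

## 3. TRANSITION BETWEEN WEIGHTS

The following fact is standard for equations of Lindblad type.

**Lemma 6.** *Let $V_\gamma$ and $C_\gamma=C_\gamma^*$ be norm-continuous families of bounded operators. The evolution*
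$$\dot Y=VYV^*-\{C,Y\}$$
*preserves positivity as $\gamma$ increases. If $Y_0$ is trace class, the equation holds in trace norm.*

*Proof.* Let $\dot E=-CE$, $E_0=I$, and write $Y=E\widetilde YE^*$. Then $\widetilde Y$ has derivative $\widetilde V\widetilde Y\widetilde V^*$, where $\widetilde V=E^{-1}VE$. The series obtained by iteration converges in operator norm, and in trace norm if $Y_0$ is trace class. Its terms are positive when $Y_0$ is. □

Suppose now that $f$ is bounded. The spaces $A^\gamma$ then coincide as sets. Denote by $T_g^\gamma$ the Toeplitz operator on $A^\gamma$ with bounded symbol $g$. We have $T_g^\gamma=(T^0_{e^{-\gamma|f|^2}})^{-1}T^0_{ge^{-\gamma|f|^2}}$, whence
$$\dot T^\gamma_g=T^\gamma_{|f|^2}T^\gamma_g-T^\gamma_{|f|^2g}. \tag{7}$$
Define $U_\gamma$ by $\dot U=\frac12T^\gamma_{|f|^2}U$, $U_0=I$. It is invertible, and $\langle U_\gamma u,U_\gamma v\rangle_{A^\gamma}$ has derivative zero. So $U_\gamma:A^0\to A^\gamma$ is unitary. Put
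$$\tau_\gamma(g)=U_\gamma^{-1}T_g^\gamma U_\gamma,\qquad T_\gamma=\tau_\gamma(f),\qquad D_\gamma=[T_\gamma^*,T_\gamma],\qquad X_\gamma=(1+s\gamma)D_\gamma-s.$$
We often omit the subscript $\gamma$.

**Proposition 7.** *Every finite rank orthogonal projection $Q_0$ on $A^0$ extends to a family of trace class operators $0\le Q_\gamma\le I$, $\gamma\geq0$, such that $\operatorname{tr}Q_\gamma X_\gamma$ is constant and*
$$\frac d{d\gamma}\operatorname{tr}Q\tau(g)=\tfrac12\operatorname{tr}Q\{D,\tau(g)\},\qquad g\in L^\infty. \tag{8}$$

*Proof.* As $f$ is holomorphic, $\tau(|f|^2g)=T^*\tau(g)T$. Hence (7) becomes
$$\dot\tau(g)=\tfrac12\{T^*T,\tau(g)\}-T^*\tau(g)T. \tag{9}$$
Taking $g=f$ gives $\dot T=-\frac12DT$. Consequently
$$\dot D=-\mathcal LD,\qquad\text{where }\mathcal LY:=T^*YT-\tfrac12\{TT^*,Y\}.$$
The key observation is that $\mathcal LI=D$. It gives
$$\dot X=sD-(1+s\gamma)\mathcal LD=-\mathcal LX.$$

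Let $Q$ solve the dual equation
$$\dot Q=TQT^*-\tfrac12\{TT^*,Q\}. \tag{10}$$
The identity also solves (10), so Lemma 6 applied to $Q$ and $I-Q$ gives $0\le Q\le I$. For bounded $Y$ we have $\operatorname{tr}\dot QY=\operatorname{tr}Q\mathcal LY$. Thus $\operatorname{tr}QX$ is constant, and (8) follows from (9). □

## 4. THE BERGER–SHAW INEQUALITY

*Proof of Theorem 1.* The second inequality in (3) holds because $\sum|v_j(z)|^2\le K^{(t)}(z,z)$ for every orthonormal system in $A_t$.

For the first, note that the sets $\Omega\cap\{|f|<r\}$ are pseudoconvex and have the same fibres as $\Omega$ over $|t|<r$. By Lemma 4 we may assume that $f$ is bounded; connectedness plays no role below.

Let $Q_0$ be a finite rank projection with $a:=\operatorname{tr}Q_0(D_f-s)\ge0$. It suffices to bound $a$ by the middle term of (3). Take $Q_\gamma$ from Proposition 7, and define finite positive measures on $\Omega$ by
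$$\mu_\gamma(E)=\gamma^{-1}\operatorname{tr}Q_\gamma\tau_\gamma(\mathbf 1_E),\qquad\gamma\ge1.$$

*Step 1: Hörmander's estimate.* In $A^\gamma$, the function $H_{\bar f}u$ is the minimal solution of $\bar\partial w=u\,d\bar f$. The Levi form of $\phi+\gamma|f|^2$ is at least $(c+\gamma)|\sum\partial_jf\,\xi_j|^2$. So (5) gives $0\le D\le\tau(1/(\gamma+c))$. For $Z:=I-\gamma D$ this means
$$0\le\tau\Big(\frac c{\gamma+c}\Big)\le Z\le I.$$
Since $X=\gamma^{-1}-(s+\gamma^{-1})Z$ and $\operatorname{tr}QX=a$, we obtain
$$0\le a\le\mu_\gamma(\Omega)-s\operatorname{tr}QZ\le\int_\Omega\Big(1-\frac{s\gamma c}{\gamma+c}\Big)d\mu_\gamma. \tag{11}$$

*Step 2: convergence of $\mu_\gamma$.* By (8),
$$\dot\mu_\gamma(E)=-\gamma^{-2}\operatorname{Re}\operatorname{tr}QZ\tau(\mathbf 1_E).$$
Taking $E=\Omega$ shows that $\mu_\gamma(\Omega)\le m:=\mu_1(\Omega)$. Thus $\operatorname{tr}Q\le\gamma m$, and (11) gives $\operatorname{tr}QZ^2\le\operatorname{tr}QZ\le m/s$. By the Cauchy–Schwarz inequality,
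$$|\dot\mu_\gamma(E)|\le\gamma^{-2}(\operatorname{tr}QZ^2)^{1/2}(\operatorname{tr}Q)^{1/2}\le ms^{-1/2}\gamma^{-3/2}.$$
This bound is integrable and independent of $E$. Hence the densities $g_\gamma$ of $\mu_\gamma$ with respect to $e^{-\phi}dz$ converge in $L^1(e^{-\phi}dz)$ to some $g\geq0$.

The bounded functions $\gamma c/(\gamma+c)$ increase to $c$. In (11), replace $\gamma$ in the integrand by a fixed $\gamma'\le\gamma$. Letting $\gamma\to\infty$ and then $\gamma'\to\infty$, we get
$$a\le\int_\Omega(1-sc)\,g\,e^{-\phi}dz=\int_{\mathbf C}\int_{Y_t}(1-sc)\,g\,d\nu_t\,dt. \tag{12}$$
The integrals converge absolutely because $a\ge0$.

*Step 3: the limit on a fibre.* Choose a sequence $\gamma\to\infty$ along which $g_\gamma\to g$ almost everywhere. For almost every $t$, this convergence holds $\nu_t$-almost everywhere and $\int g\,d\nu_t<\infty$. Fix such a $t$.

Diagonalize $U_\gamma Q_\gamma U_\gamma^{-1}$, with eigenvalues $\kappa_j\in[0,1]$ and orthonormal eigenfunctions $e_j\in A^\gamma$. Put
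$$k_\gamma(z,w)=\frac\pi\gamma e^{-\gamma|t|^2}\sum_j\kappa_je_j(z)\overline{e_j(w)},\qquad z,w\in Y_t.$$
Then $k_\gamma(z,z)=\pi g_\gamma(z)$. For points $z_l\in Y_t$ and scalars $\alpha_l$, Bessel's inequality gives
$$0\le\sum_{l,l'}\alpha_l\bar\alpha_{l'}k_\gamma(z_l,z_{l'})\le\sup_v\Big|\sum_l\alpha_lv(z_l)\Big|^2,$$
where $v$ runs over the functions in Lemma 5 with the given $\gamma$.

By that lemma and Montel's theorem, a subsequence of $k_\gamma$ converges to a kernel $k$ such that both $k$ and $K^{(t)}-k$ are positive semidefinite. So $k$ is the kernel of an operator $0\le S\le I$ on $A_t$. Moreover $k(z,z)=\pi g(z)$ almost everywhere, so $S$ is trace class. If $r_j\in(0,1]$ are its nonzero eigenvalues and $v_j$ the orthonormal eigenfunctions, then
$$\pi\int_{Y_t}(1-sc)g\,d\nu_t=\sum_jr_j\int_{Y_t}(1-sc)|v_j|^2d\nu_t\le\operatorname{tr}(1-s\Theta_t)_+.$$
Inserting this in (12) completes the proof. □

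## 5. SELF-COMMUTATORS AND CURVATURE

Theorem 2 is the case $A=([T^*,T]-s)_+$ of the following statement, which also covers multiplication operators on Fock spaces.

**Proposition 8.** *Let $T$ be closed and densely defined, with $\operatorname{dom}T^*\subset\operatorname{dom}T$. Let $s>0$, and let $A\ge0$ be trace class. If*
$$\|Tu\|^2\le\|T^*u\|^2+s\|u\|^2+\langle Au,u\rangle,\qquad u\in\operatorname{dom}T^*, \tag{13}$$
*then $\frac1\pi\int_{\Lambda(T)}\operatorname{tr}(1-s\Gamma_t)_+dt\le\operatorname{tr}A$.*

*Proof.* Assume first that $T$ is bounded.

*Step 1: a second flow.* We reverse the order of the factors in the flow of Section 3:
$$\dot T_\gamma=-\tfrac12T_\gamma D_\gamma,\qquad D_\gamma=[T_\gamma^*,T_\gamma],\qquad T_0=T.$$
The operator $T_\gamma T_\gamma^*$ solves (10). By Lemma 6, $\|T_\gamma\|\le\|T\|$, so the solution exists for all $\gamma\ge0$. This time
$$\dot D=\mathcal MD,\qquad\mathcal MY:=T_\gamma YT_\gamma^*-\tfrac12\{T_\gamma^*T_\gamma,Y\},\qquad\mathcal MI=-D.$$
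Hence $X_\gamma=(1+s\gamma)D_\gamma-s$ satisfies $\dot X=\mathcal MX$. Let $A_\gamma$ solve the same equation with $A_0=A$. Lemma 6 and the cyclicity of the trace give
$$X_\gamma\le A_\gamma,\qquad A_\gamma\ge0,\qquad\operatorname{tr}A_\gamma=\operatorname{tr}A. \tag{14}$$

*Step 2: eigenvectors.* Let $\dot W=\frac12T_\gamma T_\gamma^*W$, $W_0=I$. Since $\dot T_\gamma^*=\frac12[T_\gamma T_\gamma^*,T_\gamma^*]$, we have $T_\gamma^*W=WT^*$. For $u\in\ker(T-t)^*$ and $v\in\ker(T-t')^*$, differentiation gives
$$\langle Wu,Wv\rangle=e^{\gamma\bar tt'}\langle u,v\rangle.$$
Thus $J_t:=e^{-\gamma|t|^2/2}W|_{\ker(T-t)^*}$ is an isometry. The vectors $J_tu$ have the same inner products as the vectors $u\otimes k_t$, where $k_t$ is the normalized kernel of the Fock space on $\mathbf C$ with parameter $\gamma$.

Since $\frac\gamma\pi\int\langle\cdot,k_t\rangle k_t\,dt=I$, it follows that $\|\int J_tu(t)\,dt\|^2\le\frac\pi\gamma\int\|u(t)\|^2dt$ for compactly supported square-integrable sections $u$. Equivalently,
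$$\frac\gamma\pi\int_{\Lambda(T)}J_tJ_t^*\,dt\le I. \tag{15}$$

*Step 3: diagonal entries.* Let $u\in\ker(T-t)^*$ be a unit vector, and put $g=\langle\Gamma_tu,u\rangle$. The vector $u'=(T-t)((T-t)^*(T-t))^{-1}u$ satisfies
$$(T-t)^*u'=u,\qquad u'\perp u,\qquad \|u'\|^2=g.$$
Put $x=J_tu$ and $y=e^{-\gamma|t|^2/2}Wu'$. Then $T_\gamma^*x=\bar tx$ and $T_\gamma^*y=\bar ty+x$, so
$$\frac d{d\gamma}\langle y,x\rangle=t,\qquad\frac d{d\gamma}\|y\|^2=1+2\operatorname{Re}\bar t\langle y,x\rangle.$$
Therefore $\langle y,x\rangle=\gamma t$ and $\|y-\gamma tx\|^2=\gamma+g$. As $\langle(T_\gamma-t)x,y-\gamma tx\rangle=1$, we conclude that
$$\langle D_\gamma x,x\rangle=\|(T_\gamma-t)x\|^2\ge\frac1{\gamma+g}.$$
By (14), $\langle A_\gamma x,x\rangle\ge(1-sg)_+/(\gamma+s^{-1})$. Summing over orthonormal systems and using (15),
$$\operatorname{tr}A\ge\frac\gamma\pi\int\operatorname{tr}J_t^*A_\gamma J_t\,dt\ge\frac\gamma{\gamma+s^{-1}}\cdot\frac1\pi\int\operatorname{tr}(1-s\Gamma_t)_+dt.$$
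Letting $\gamma\to\infty$ settles the bounded case.

*Step 4: unbounded $T$.* Put $S_\epsilon=T(1+\epsilon T^*T)^{-1/2}$, $h(x)=x/(1+\epsilon x)$ and $Y=TT^*$. The function $h$ is operator monotone and $h(x+s)\le h(x)+s$. So (13) gives
$$[S_\epsilon^*,S_\epsilon]=h(T^*T)-h(Y)\le s+A^\epsilon,$$
where
$$0\le A^\epsilon:=h(Y+s+A)-h(Y+s)=(1+\epsilon(Y+s))^{-1}A\,(1+\epsilon(Y+s+A))^{-1}.$$
In particular $\operatorname{tr}A^\epsilon\le\operatorname{tr}A$.

By the polar decomposition and the functional calculus, the projection onto the graph of $S_\epsilon$ converges in norm to that of $T$. The same then holds for $S_\epsilon-t$ and $T-t$, whose graphs are obtained by applying a fixed invertible map. The diagonal entries of these projections show that
$$(1+|S_\epsilon-t|^2)^{-1}\quad\text{and}\quad(1+|(S_\epsilon-t)^*|^2)^{-1}$$
converge in norm to the corresponding operators for $T$.

Hence each $t\in\Lambda(T)$ lies in $\Lambda(S_\epsilon)$ for small $\epsilon$, and both the kernel projections and the operators $\Gamma_t$ converge in norm. The trace of the positive part is lower semicontinuous, so Fatou's lemma finishes the proof. □

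The proposition applies to the maximal operator $T$ of multiplication by $f$ on $A^2_\phi$ whenever $\mathcal R_f(s)<\infty$. Indeed, $T$ is the adjoint of $K_a\mapsto\overline{f(a)}K_a$, so the span of the kernels is a core for $T^*$. On this core
$$\|Tu\|^2=\|T^*u\|^2+\|H_{\bar f}u\|^2,$$
and taking closures gives (13) with $A=(D_f-s)_+$.

## 6. SCHATTEN AND DIXMIER CLASSES

We start in the plane.

**Corollary 9.** *Let $\phi\not\equiv-\infty$ be subharmonic on a domain $\Omega\subset\mathbf C$. For every holomorphic $f$ and $s>0$,*
$$\mathcal R_f(s)\le\frac1\pi\int_\Omega(|f'|^2-sb)_+\,dz. \tag{16}$$
*If $A^2_\phi\ne\{0\}$, then* (4) *holds.*

Letting $s\to0$ in (16) recovers (1).

*Proof.* For $\phi\in C^2$, the operator $\Theta_t$ is diagonal with entries $b(z)/|f'(z)|^2$, $z\in Y_t$. So (16) follows from (3) by a change of variables.

In general, take standard mollifications $\phi*\eta_i\searrow\phi$ on an exhaustion of $\Omega$. We have $\partial\bar\partial(\phi*\eta_i)\ge b*\eta_i$ and $|f'|^2\le|f'|^2*\eta_i$. The integrand in (16) for $\phi*\eta_i$ is therefore at most $(|f'|^2-sb)_+*\eta_i$, and Lemma 4 applies.

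For the lower bound in (4) we may assume $\mathcal R_z(s)<\infty$. Let $T$ be multiplication by $z$. Outside a discrete set we have $K(t,t)>0$, and then $e^{-\phi}$ is integrable near $t$. For such $t$, the operator $T-t$ is injective with closed range $\{u:u(t)=0\}$. Hence $t\in\Lambda(T)$ and $\ker(T-t)^*=\mathbf CK_t$.

Since $(T-t)^*\partial_{\bar t}K_t=K_t$, the number $\Gamma_t$ is the squared norm of the component of $\partial_{\bar t}K_t/\|K_t\|$ orthogonal to $K_t$. This equals $\beta(t)$, and Proposition 8 gives (4). □

**Corollary 10.** *If $\phi\in C^2(\mathbf C)$ and $0<\inf b\le\sup b\le1/s$, then*
$$\operatorname{tr}(H_{\bar z}^*H_{\bar z}-s)_+=\frac1\pi\int_{\mathbf C}(1-sb)\,dz.$$

*Proof.* For such weights the function $w=\log K(z,z)-\phi$ is bounded [22]. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cutoffs $\chi_R(z)=\chi(R^{-1}\log|z|)$ increase to $1$, and $\int|\partial\bar\partial\chi_R|=O(1/R)$. Thus
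$$\int(1-s\beta)_+\ge\int\chi_R(1-sb)-s\int w\,\partial\bar\partial\chi_R\longrightarrow\int(1-sb),$$
and the two ends of (4) agree. □

**Corollary 11.** *In the setting of Theorem 1, $\operatorname{tr}D_f^q\le\frac1\pi\int\operatorname{tr}\Theta_t^{1-q}dt$ for $q>1$. In the setting of* (4), *for $p>2$,*
$$\frac1\pi\int_\Omega\beta^{1-p/2}dz\le\|H_{\bar z}\|_{\mathcal S^p}^p\le\frac1\pi\int_\Omega b^{1-p/2}dz.$$

*Proof.* The function $x^q$ on $[0,\infty)$ is an increasing limit of finite sums $\Phi(x)=\sum w_i(x-s_i)_+$ with $w_i,s_i>0$. For these, $\sum w_i(1-s_i\theta)_+=\theta\Phi(1/\theta)$. Sum (3), or (4) with $q=p/2$, and pass to the limit. □

Recall that the Dixmier class consists of the operators $A$ whose singular values satisfy $\sum_{j<N}s_j(A)=O(\log N)$. The upper limit of this sum divided by $\log N$ bounds $|\operatorname{tr}_\omega A|$. If $A\ge0$ and the limit exists, it equals $\operatorname{tr}_\omega A$. For $n\ge2$ put
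$$V(f)=\limsup_{s\to0}\frac{(n-1)s^{n-1}}\pi\int_{\mathbf C}\operatorname{tr}(1-s\Theta_t)_+dt.$$

**Corollary 12.** *If $V(f_1),\dots,V(f_{2n})$ are finite, then $H_{\bar f_1}^*H_{\bar f_2}\cdots H_{\bar f_{2n-1}}^*H_{\bar f_{2n}}$ belongs to the Dixmier class, and its Dixmier trace has modulus at most $\prod_jV(f_j)^{1/(2n)}$.*

*Proof.* Split the integral in $x^n=n(n-1)\int_0^\infty(x-s)_+s^{n-2}ds$ at $s_0=N^{-1/n}$. For the eigenvalues $\lambda_j$ of $D_f$ this gives
$$\sum_{j<N}\lambda_j^n\le ns_0^{n-1}(Ns_0+\mathcal R_f(s_0))+n(n-1)\int_{s_0}^\infty\mathcal R_f(s)s^{n-2}ds.$$
By Theorem 1 the right-hand side is at most $(V(f)+o(1))\log N$. Horn's inequality for the singular values of a product and Hölder's inequality complete the proof. □

*Example.* On the unit ball, $n\ge2$, take $\phi=-\alpha\log(1-|z|^2)$ with $\alpha>0$, and $f=z_1$. Then $c=\alpha(1-|z|^2)^{-1}(1-|z_1|^2)^{-1}$. The monomials in $z_2,\dots,z_n$ of degree $k$ are eigenfunctions of $\Theta_t$ with eigenvalue $(k+n-1+\alpha)(1-|t|^2)^{-2}$. Hence
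$$\operatorname{tr}(1-s\Theta_t)_+\sim\frac{(1-|t|^2)^{2n-2}}{n!\,s^{n-1}},\qquad V(z_1)=\frac{n-1}{(2n-1)\,n!}=\frac1{n!}\int_{\mathbf S^{2n-1}}(1-|z_1|^2)^nd\sigma.$$
This is exactly (2). Together with Corollary 10, it shows that the constant $1/\pi$ in the first inequality of (3) is optimal in every dimension.

## 7. DIXMIER TRACES ON FOCK SPACES

We need a familiar local limit of Bergman kernels; compare [5].

**Lemma 13.** *Let plurisubharmonic functions $\psi_r\in C^2(\mathbf C^d)$ converge, in $C^2$ on compact sets, to a positive definite Hermitian form $L$. Then their Bergman kernels $K^r(\cdot,0)$ converge locally uniformly to the constant $\kappa=\pi^{-d}\det L$.*

*Proof.* Let $\chi$ be a cutoff equal to $1$ near $0$, and $\chi_R(w)=\chi(w/R)$. By (5) we can solve $\bar\partial v=\bar\partial\chi_R$ with $\limsup_r\|v\|_{\psi_r}\to0$ as $R\to\infty$. Since $v$ is holomorphic near $0$, the value $v(0)$ is small too. Testing with $\chi_R-v$ gives $\liminf K^r(0,0)\ge\kappa$.

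The functions $K^r(\cdot,0)$ form a normal family, and any limit $g$ satisfies $\|g\|_L^2\le g(0)$. The constant $\kappa$ reproduces at $0$ for the weight $L$. Hence $\|g-\kappa\|_L^2\le\kappa-g(0)\le0$. □

*Proof of Theorem 3.* Here $c=\det L/\det L'$ is homogeneous of degree $\rho-2$. We claim that
$$\lim_{s\to0}s^{q-1}\mathcal R_{z_1}(s)=\frac1{\pi^n}\int_{\mathbf C^n}(1-c)_+\det L'\,dx=\frac I{q-1}. \tag{17}$$
The second equality is integration in polar coordinates.

Put $s=r^{2-\rho}$, so that $s^{q-1}r^{2n}=s^{n-1}$. For $x\ne0$, Taylor's formula gives
$$\phi(rx+\sqrt s\,w)=2\operatorname{Re}h_r(w)+\psi_r(w).$$
Here $h_r$ is a holomorphic polynomial, $\psi_r(0)=0$, and $\psi_r\to L_x$ in $C^2$ on compact sets. Write $B(z)=K(z,z)e^{-\phi(z)}$ and $B'(z)=K^{(z_1)}(z,z)e^{-\phi(z)}$.

*Upper bound.* Assume $I<\infty$. Theorem 1 and the substitution $z=rx$ give
$$s^{q-1}\mathcal R_{z_1}(s)\le\frac1\pi\int(1-c(x))_+\,s^{n-1}B'(rx)\,dx.$$
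Lemma 13 on the hyperplane $w_1=0$ shows that $s^{n-1}B'(rx)\to\pi^{1-n}\det L'(x)$.

On the ball with centre $z$ and radius $(1+|z|)^{1-\rho/2}$, the weight differs from an affine function by a uniformly bounded amount. The mean value inequality therefore gives
$$s^{n-1}B'(rx)\le C(1+|x|)^{(\rho-2)(n-1)},\qquad r\ge1.$$
This majorant is integrable against $(1-c)_+$, because $I<\infty$ and $\det L'$ is bounded below on the sphere. Dominated convergence yields the upper bound in (17).

*Lower bound.* We may assume that $H_{\bar z_1}$ is defined and bounded. With $k_a=K_a/\|K_a\|$,
$$\mathcal R_{z_1}(s)=\int\langle(D_{z_1}-s)_+k_a,k_a\rangle B(a)\,da\ge\int(\|H_{\bar z_1}k_a\|^2-s)_+B(a)\,da.$$
Let $\det L(x)>0$. By Lemma 13, $s^nB(rx)\to\pi^{-n}\det L(x)$. By the same lemma, (6) and Fatou's lemma,
$$\liminf_{r\to\infty} s^{-1}\|H_{\bar z_1}k_{rx}\|^2\ge\frac{\det L(x)}{\pi^n}\int|w_1|^2e^{-L_x(w)}dw=\frac1{c(x)}.$$
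Substituting $a=rx$ and using Fatou's lemma once more gives the lower bound $\pi^{-n}\int(c^{-1}-1)_+\det L\,dx$. This proves (17), whether or not $I$ is finite.

*Conclusion.* The function $\mathcal R_{z_1}(s)$ is the integral over $(s,\infty)$ of the monotone counting function of the eigenvalues. If $I<\infty$, the monotone density theorem gives $\#\{\lambda_j>s\}\sim Is^{-q}$, that is, $j\lambda_j^q\to I$.

If $I=\infty$, then by Taylor's formula
$$\operatorname{tr}(D_{z_1}^q-\epsilon)_+\ge q(q-1)\int_{\epsilon^{1/q}}^\infty\mathcal R_{z_1}(s)s^{q-2}ds,$$
which by (17) is not $O(\log(1/\epsilon))$. A positive operator $A$ in the Dixmier class has $\operatorname{tr}(A-\epsilon)_+=O(\log(1/\epsilon))$, so $D_{z_1}^q$ is not in that class. □

In the plane, (4) allows us to dispense with local limits, and so with smoothness.

**Theorem 14.** *Let $\phi$ be continuous, subharmonic and not harmonic on $\mathbf C$, with $\phi(rz)=r^\rho\phi(z)$ for $r>0$, where $\rho>2$. Then the conclusions of Theorem 3 hold with*
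$$q=\frac\rho{\rho-2},\qquad I=\frac2\rho\int_{\mathbf S^1}b^{-2/(\rho-2)}d\sigma.$$

Thus the singular part of $\Delta\phi$ does not contribute to the Dixmier trace.

*Proof.* It is enough to show that $s^{q-1}\mathcal R_z(s)\to I/(q-1)$. The right-hand side of (4) equals $s^{1-q}I/(q-1)$, so only the lower bound is needed.

We first show that $\phi_r(z):=r^{-\rho}\log K(rz,rz)$ tends to $\phi$ locally uniformly. The mean value inequality gives $\log K(a,a)\le\max_{|z-a|\le1}\phi(z)$.

For the opposite estimate, let $m$ be the restriction of $\pi^{-1}\partial\bar\partial\phi$ to a disc of mass $M\ge2$, and put $p(z)=\int\log|z-w|^2dm(w)$. Both $p$ and $\psi=\phi-p$ are subharmonic. Their sum is continuous, so each is continuous, and $p=M\log(1+|z|^2)+O(1)$. The Ohsawa–Takegoshi theorem [25] supplies an entire $u$ with $u(a)=1$ and
$$\int|u|^2e^{-\psi}(1+|z-a|^2)^{-2}dz\le Ce^{-\psi(a)},$$
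where $C$ is absolute. Since $1+|z-a|^2\le2(1+|z|^2)(1+|a|^2)$, it follows that $\log K(a,a)\ge\phi(a)-C'\log(2+|a|)$. Hence $\phi_r\to\phi$.

Now put $s=r^{2-\rho}$. For every test function $0\le\chi\le1$, (4) gives
$$\pi s^{q-1}\mathcal R_z(s)\ge\int\chi\,(1-\partial\bar\partial\phi_r)\,dz\longrightarrow\int\chi\,dz-\int\phi\,\partial\bar\partial\chi\,dz.$$
The supremum of the limit over $\chi$ is the positive variation of the measure $dz-\partial\bar\partial\phi$. This is $\int(1-b)_+dz=\pi I/(q-1)$. □

## 8. CONCLUDING REMARKS

**8.1 Monotonicity.** For bounded $f$, the proof of Proposition 7 may be started at any value of $\gamma$. It shows that $\operatorname{tr}((1+s\gamma)D_\gamma-s)_+$ is nondecreasing in $\gamma$. Neither pseudoconvexity nor plurisubharmonicity is used for this.

**8.2 Unweighted domains.** For $\phi=0$ and $n\ge2$, the right-hand side of (3) is in general infinite. The curvature of the family of fibre spaces then comes from the Levi form of the boundary [28]. We expect (3) to hold with the corresponding boundary term added to $\Theta_t$, but have not proved this.

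**8.3 Other symbols.** The deformation uses the holomorphy of $f$. The formula of [7] for non-holomorphic symbols with limits at infinity is therefore not a special case of our results. It would be interesting to find a non-asymptotic inequality behind that formula as well, or behind the Schatten class criteria of [2] for general symbols.
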